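\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Large deviations of the polar empirical measure]
{A short proof of the large deviations principle for the polar
empirical measure of the two-dimensional exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the large deviations
principle of Landim, Chang and Lee for the polar empirical measure of
the symmetric simple exclusion process on $\bb Z^2$. Both bounds are
read off from the spectral theorem. The superexponential replacement
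lemmata give way to an elementary inequality for a single bond, and
the dynamics is never perturbed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The large deviations of the occupation time of a site in the symmetric
simple exclusion process were obtained by Landim \cite{l} in dimension
$d\neq 2$. In the plane the decay rate is $T/\log T$, and Chang,
Landim and Lee \cite{cll} reduced the problem to the large deviations
of a polar empirical measure, which records the density of particles
at distance $T^r$ from the origin. The two bounds obtained there for
this measure did not match. The same authors closed the gap in
\cite{lcl} by means of an energy estimate.

The resulting proof, the only one we know of, is long. It takes from
\cite{cll} a superexponential replacement lemma on mesoscopic polar
squares, and extends it by splitting the lattice in three regions. It
then expands the Radon--Nikodym derivative of a perturbed dynamics,
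and ends with a min-max argument in ten parameters. Replacement lemmata
are also the tool in recent work on neighboring problems: see
\cite{st} for additive functionals in dimension one, and \cite{q} for
planar currents, where the same logarithmic correction appears.

We prove here the theorem of \cite{lcl} without any of these steps.
The argument rests on three observations.

First, at speed $T/\log T$ the only relevant states are those whose
\emph{total} Dirichlet form is of order $1/\log T$. Such a state is
almost exchangeable on any $k$ consecutive sites, wherever they are
placed. This gives, bond by bond, the bound
$2(\eta(x)-u)^2$ for the mean of $(\eta(x+e_j)-\eta(x))^2$, with
$u\in[0,1]$ arbitrary and up to a small error.

Second, $(\eta(x)-u)^2$ is an affine function of $\eta(x)$. The energy
estimate thus becomes a bound on exponential moments of affine
functionals of the polar measure, and no spatial average has to be
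introduced. With the right constant, this estimate yields the
upper bound directly.

Third, the spectral theorem bounds exponential moments from below as
well as from above. One product trial function then gives the lower
bound.

Several ingredients are borrowed. The vector field, the summation by
parts and the Schwarz inequality of Section \ref{sec4} are those of
\cite[Section 4]{lcl}, an argument which goes back to \cite{qrv}. The
idea that concavity of the mobility makes a one-sided estimate
sufficient is also in \cite{lcl}. Approximate exchangeability is the
principle behind the one-block estimate \cite{gpv}, and Lemma
\ref{bond} is a perturbation of the classical lower bound for the
correlation of a finite exchangeable sequence \cite{a}. Spectral bounds
such as Lemma \ref{spec} are standard, see \cite[Appendix 1]{kl} and
\cite[Section 2.2]{ghm}. Our trial functions are square roots of the
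densities of the product measures used in \cite{cll}, that is, spin
coherent states \cite{lieb}. The covering argument of Section
\ref{sec6} and the penalization of Section \ref{sec7} are usual devices
\cite[Sections 4.4 and 4.5]{dz}. What is new is the use of Lemma
\ref{bond} in place of the replacement lemmata, and the organization
of the proof that this allows. No result of \cite{cll, lcl} is used.

\section{Notation and results}
\label{sec2}

Let $\Omega=\{0,1\}^{\bb Z^2}$, and call a function on $\Omega$ local
if it depends on finitely many coordinates. We consider the exclusion
process $(\eta_s)$ accelerated by a factor $T\ge e$. On local
functions its generator is
\begin{equation*}
(L_T f)(\eta) \;=\; \frac T2 \sum_{j=1}^2 \sum_{x\in\bb Z^2}
\big\{ f(\eta^{x,x+e_j}) - f(\eta)\big\}\;,
\end{equation*}
where $e_1$, $e_2$ are the coordinate vectors and $\eta^{x,y}$ is $\eta$
with the values at $x$ and $y$ interchanged. Fix $0<\alpha<1$. The
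Bernoulli product measure $\nu_\alpha$ of density $\alpha$ is
reversible. We write $\bb P_\alpha$ and $\bb E_\alpha$ for the law and
the expectation of the process started from $\nu_\alpha$.

Let $\mc M$ be the set of Radon measures on $(0,\infty)$, with the
vague topology, and let $\mu(H)=\int H\,d\mu$. The symbols $C_K$,
$C^1_K$, $C^\infty_K$ stand for spaces of functions with compact
support, in $(0,\infty)$ unless another interval is indicated. Put
\begin{equation*}
a_T \;=\; \frac{T}{\log T}\;, \qquad
r_T(x) \;=\; \frac{\log |x|}{\log T}\;, \qquad
w_T(x) \;=\; \frac{1}{2\pi\, |x|^2 \log T}\;\cdot
\end{equation*}
The polar empirical measure and its time average are
\begin{equation*}
\mu^T_\eta \;=\; \sum_{|x|>1} w_T(x)\, \eta(x)\, \delta_{r_T(x)}\;,
\qquad \bar\mu^T \;=\; \int_0^1 \mu^T_{\eta_s}\, ds\;.
\end{equation*}
The four sites with $|x|=1$ are left out because they do not charge
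$(0,\infty)$.

Both measures are dominated by $\lambda_T=\sum_{|x|>1} w_T(x)\,
\delta_{r_T(x)}$. Comparison with an integral gives $\sum_{1<|x|\le R}
|x|^{-2} = 2\pi\log R+O(1)$ for $R\ge 1$. Hence $\lambda_T((0,r]) =
r+O(1/\log T)$ uniformly in $r>0$, and in particular
\begin{equation}
\label{riem}
\lim_{T\to\infty} \lambda_T(H) \;=\; \int_0^\infty H(r)\, dr\;,
\qquad H\in C_K\;.
\end{equation}
Fix $c>0$. By the same estimate, for $T$ large $\bar\mu^T$ takes values
in
\begin{equation*}
\mc M_c \;=\; \big\{\mu\in\mc M : \mu([a,b]) \le b-a+c
\text{ for all } 0<a<b<\infty\big\}\;.
\end{equation*}
This set is vaguely closed and bounded, hence compact.

Let $\mc M_0$ consist of the measures $m(r)\,dr$ with $0\le m\le 1$,
and $\mc M_{0,\alpha}$ of those for which, in addition, $m=\alpha$
almost everywhere on $(1/2,\infty)$. With $\sigma(a)=a(1-a)$, the
energy of $\mu=m(r)\,dr\in\mc M_0$ is
\begin{equation}
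\label{energy}
\mc Q(\mu) \;=\; \sup_{G\in C^1_K} \Big\{ -\int_0^\infty G'\, m\, dr
\;-\; \int_0^\infty \sigma(m)\, G^2\, dr\Big\}\;.
\end{equation}
When finite, it equals $\frac14\int (m')^2/\sigma(m)\,dr$, but we work
with \eqref{energy}. Define $I:\mc M_c\to[0,\infty]$ by
\begin{equation*}
I(\mu) \;=\;
\begin{cases}
\pi\, \mc Q(\mu) & \text{if $\mu\in\mc M_{0,\alpha}$,}\\
+\infty & \text{otherwise.}
\end{cases}
\end{equation*}
The next statement is \cite[Theorem 2.1]{lcl}, where $I$ is called
$I_{\mc Q,\alpha}$.

\begin{theorem}
\label{main}
Let $\mc C\subset\mc M_c$ be closed and $\mc O\subset\mc M_c$ open. Then
\begin{align*}
& \limsup_{T\to\infty} \frac{\log T}{T} \log \bb P_\alpha
\big[\bar\mu^T\in\mc C\big] \;\le\; -\inf_{\mu\in\mc C} I(\mu)\;,\\
& \liminf_{T\to\infty} \frac{\log T}{T} \log \bb P_\alpha
\big[\bar\mu^T\in\mc O\big] \;\ge\; -\inf_{\mu\in\mc O} I(\mu)\;.
\end{align*}
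The functional $I$ is convex and lower semicontinuous, and its level
sets are compact.
\end{theorem}

\begin{remark}
The test functions in \eqref{energy} need not vanish at $r=1/2$, so
that a profile with a jump at $1/2$ has infinite cost. This is the
point which was missing in \cite{cll}. It requires no separate
treatment below, since the estimates of Section \ref{sec4} hold
uniformly over the lattice.
\end{remark}

The passage from Theorem \ref{main} to the occupation time of the
origin is carried out in \cite[Section 7]{cll}, and we do not repeat
it.

Section \ref{sec3} contains the spectral bounds and Section \ref{sec4}
the energy estimate. In Section \ref{sec5} we describe $I$ in two ways,
one for each half of the theorem. The upper and the lower bound are
then proved in Sections \ref{sec6} and \ref{sec7}.

\section{Spectral estimate}
\label{sec3}

Denote by $(\cdot,\cdot)$ and $\Vert\cdot\Vert$ the scalar product and
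the norm of $L^2(\nu_\alpha)$, and by $\mc H$ the set of real local
functions $h$ with $\Vert h\Vert=1$. For $h\in\mc H$, let
\begin{gather*}
\<f\>_h \;=\; \int f\, h^2\, d\nu_\alpha\;, \qquad
D(h) \;=\; \sum_{j=1}^2\sum_{x\in\bb Z^2} D_{x,j}(h)\;, \\
D_{x,j}(h) \;=\; \frac 14 \int \big\{h(\eta^{x,x+e_j})-h(\eta)\big\}^2
\, \nu_\alpha(d\eta)\;.
\end{gather*}
Then $(h,-L_Th)=T\,D(h)$.

We rely on two textbook facts about the process. The first is that its
semigroup on $L^2(\nu_\alpha)$ has a self-adjoint generator, still
written $L_T$, for which the local functions are a core \cite[Chapters
I, IV and VIII]{lig}. The second is the Feynman--Kac formula: if $V$
is bounded, $(e^{L_T+V}f)(\eta)$ is the expectation of $f(\eta_1)
\exp\int_0^1V(\eta_s)\,ds$ for the process started from $\eta$.

\begin{lemma}
\label{spec}
For a local function $V$, let
\begin{equation*}
\Lambda_T(V) \;=\; \frac 1{a_T}\log \bb E_\alpha
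\Big[\exp\Big\{a_T\int_0^1 V(\eta_s)\, ds\Big\}\Big]\;.
\end{equation*}
Then
\begin{align}
\label{up}
\Lambda_T(V) \;&\le\; \sup_{h\in\mc H}
\big\{\<V\>_h - (\log T)\, D(h)\big\}\;,\\
\label{low}
\Lambda_T(V) \;&\ge\; \<V\>_h - (\log T)\, D(h)
- \frac{2}{a_T}\log \Vert h\Vert_\infty
\quad\text{for every $h\in\mc H$}\;.
\end{align}
\end{lemma}

\begin{proof}
The operator $A=L_T+a_TV$ is self-adjoint and bounded above, and the
local functions are a core for it. The expectation in the definition
of $\Lambda_T(V)$ equals $(1,e^A1)$, and $(h,Ah)=a_T\{\<V\>_h-(\log
T)D(h)\}$ for $h\in\mc H$. By the spectral theorem, $(1,e^A1)\le
\exp\sup_{h\in\mc H}(h,Ah)$, which is \eqref{up}. On the other hand,
\begin{equation*}
e^{(h,Ah)} \;\le\; (h,e^Ah) \;\le\; \Vert h\Vert_\infty^2\, (1,e^A1)\;.
\end{equation*}
The first inequality is Jensen's, for the spectral measure of $h$. The
second holds because $e^A$ preserves positivity. This is \eqref{low}.
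\end{proof}

\section{Energy estimate}
\label{sec4}

We begin with two inequalities for a single bond. The second one does
the work of the replacement lemmata.

\begin{lemma}
\label{bond}
Let $h\in\mc H$, $x\in\bb Z^2$, $j\in\{1,2\}$ and
$\xi=\eta(x+e_j)-\eta(x)$. For every $u\in[0,1]$ and every integer
$k\ge 2$,
\begin{align}
\label{b1}
\<\xi\>_h^2 \;&\le\; 4\, \<\xi^2\>_h\, D_{x,j}(h)\;,\\
\label{b2}
\<\xi^2\>_h \;&\le\; 2\,\big\<(\eta(x)-u)^2\big\>_h \;+\; \frac 1k
\;+\; 12\, k^2\sqrt{D(h)}\;.
\end{align}
\end{lemma}

\begin{proof}
Let $\tilde h(\eta)=h(\eta^{x,x+e_j})$. The exchange of $x$ and $x+e_j$
preserves $\nu_\alpha$ and changes the sign of $\xi h\tilde h$, so this
function has mean zero. Hence $\<\xi\>_h=(\xi h,h-\tilde h)$, and
\eqref{b1} is the Schwarz inequality.

For \eqref{b2}, consider the sites $x_i=x+ie_j$, $0\le i<k$. A
permutation $p$ of these sites acts on $L^2(\nu_\alpha)$ as an isometry
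$U_p$. It is a product of at most $k^2$ transpositions of neighbors,
each of which moves $h$ by at most $2\sqrt{D(h)}$ in norm. Therefore
$\Vert U_p^{-1}h-h\Vert\le 2k^2\sqrt{D(h)}$, and if $0\le f\le 1$,
\begin{equation*}
\big|\<U_pf\>_h-\<f\>_h\big|
\;=\; \Big|\int f\,\big\{(U_p^{-1}h)^2-h^2\big\}\, d\nu_\alpha\Big|
\;\le\; \delta \;:=\; 4k^2\sqrt{D(h)}\;.
\end{equation*}
Write $\chi=\<\xi^2\>_h$, $\psi=\<(\eta(x)-u)^2\>_h$ and
$z_i=\eta(x_i)-u$. The previous bound gives
$\<(z_i-z_l)^2\>_h\ge\chi-\delta$ for $i\neq l$, and
$\<z_i^2\>_h\le\psi+\delta$. Since
\begin{equation*}
\sum_{i\neq l}(z_i-z_l)^2 \;=\; 2k\sum_i z_i^2 - 2\Big(\sum_i z_i\Big)^2
\;\le\; 2k\sum_i z_i^2\;,
\end{equation*}
we get $k(k-1)(\chi-\delta)\le 2k^2(\psi+\delta)$. Divide by $k^2$ and
use $\chi\le1$ to conclude that $\chi\le 2\psi+1/k+3\delta$.
\end{proof}

Given $G\in C^\infty_K$ and a continuous function
$u:(0,\infty)\to[0,1]$, define a continuous affine functional on $\mc M$
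by
\begin{equation*}
J_{G,u}(\mu) \;=\; -\,\pi\,\Big\{\mu(G') \;+\; \mu\big((1-2u)\,G^2\big)
\;+\; \int_0^\infty u^2\, G^2\, dr\Big\}\;.
\end{equation*}

\begin{proposition}
\label{en}
For all such $G$ and $u$,
\begin{equation*}
\limsup_{T\to\infty}\frac 1{a_T}\log\bb E_\alpha
\big[\exp\{a_T\, J_{G,u}(\bar\mu^T)\}\big] \;\le\; 0\;.
\end{equation*}
\end{proposition}

\begin{proof}
Let $V(\eta)=J_{G,u}(\mu^T_\eta)$. As $J_{G,u}$ is affine,
$J_{G,u}(\bar\mu^T)=\int_0^1V(\eta_s)\,ds$. By \eqref{up}, we have to
bound $\<V\>_h-(\log T)D(h)$ from above, uniformly in $h\in\mc H$.
Since $\mu^T_\eta\le\lambda_T$, there is a constant $K$, independent of
$T$, such that $|V|\le K$. We may therefore assume that
\begin{equation}
\label{small}
D(h)\;\le\; K/\log T\;,
\end{equation}
the expression to be bounded being negative otherwise.

Choose $a>0$ such that $G$ vanishes on $(0,a]$, and consider the vector
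field $v(z)=G(r_T(z))\,z/|z|^2$ on $\bb R^2$. It is smooth, compactly
supported and zero for $|z|\le T^a$. Its second derivatives are
$O(|z|^{-3})$ uniformly in $T$. As $z/|z|^2$ is divergence free,
$\operatorname{div} v = 2\pi\, w_T\, G'(r_T)$. Write
$\xi_{x,j}=\eta(x+e_j)-\eta(x)$. A summation by parts and Taylor's
formula give, uniformly in $\eta$,
\begin{equation*}
\sum_{x,j} v_j(x)\,\xi_{x,j}
\;=\; -\sum_{x,j}\eta(x)\,\{v_j(x)-v_j(x-e_j)\}
\;=\; -\,2\pi\,\mu^T_\eta(G') \;+\; O(T^{-a})\;,
\end{equation*}
because $\sum_{|x|\ge T^a-1}|x|^{-3}=O(T^{-a})$. By \eqref{b1} and
Young's inequality,
\begin{equation*}
\frac 12\, v_j(x)\,\<\xi_{x,j}\>_h \;\le\; (\log T)\, D_{x,j}(h)
\;+\; \frac{v_j(x)^2}{4\log T}\,\<\xi_{x,j}^2\>_h\;.
\end{equation*}
Summing over $x$ and $j$,
\begin{equation}
\label{mid}
-\,\pi\,\<\mu^T_\eta(G')\>_h \;-\; (\log T)\, D(h) \;\le\;
\sum_{x,j}\frac{v_j(x)^2}{4\log T}\,\<\xi_{x,j}^2\>_h \;+\; O(T^{-a})\;.
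\end{equation}

Apply \eqref{b2} at $x$ with the number $u_x=u(r_T(x))$. Note that
\begin{equation*}
(\eta(x)-u_x)^2 \;=\; (1-2u_x)\,\eta(x)+u_x^2\;, \qquad
\sum_{j}\frac{v_j(x)^2}{4\log T} \;=\; \frac\pi2\, w_T(x)\, G(r_T(x))^2\;.
\end{equation*}
In view of \eqref{small}, the sum in \eqref{mid} is thus at most
\begin{equation*}
\pi\,\big\<\mu^T_\eta\big((1-2u)\,G^2\big)\big\>_h
\;+\; \pi\,\lambda_T(u^2G^2)
\;+\; \frac\pi2\,\Big(\frac 1k+12k^2\sqrt{\frac{K}{\log T}}\,\Big)\,
\lambda_T(G^2)\;.
\end{equation*}
By \eqref{riem} and the definition of $J_{G,u}$, it follows that
\begin{equation*}
\limsup_{T\to\infty}\,\sup_{h\in\mc H}\big\{\<V\>_h-(\log T)\,D(h)\big\}
\;\le\; \frac{\pi}{2k}\int_0^\infty G^2\, dr\;.
\end{equation*}
Let $k\to\infty$.
\end{proof}

\section{Energy and rate function}
\label{sec5}

Let $\mc L$ be the family of the following continuous affine functionals
on $\mc M$:
\begin{itemize}
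\item[(a)] the functionals $J_{G,u}$ of Section \ref{sec4};
\item[(b)] $\mu\mapsto\mu(H)-\alpha\int H\,dr$, for
$H\in C_K((1/2,\infty))$;
\item[(c)] $\mu\mapsto\mu(H)-\int H\,dr$, for nonnegative $H\in C_K$.
\end{itemize}

\begin{lemma}
\label{dual}
On $\mc M_c$, $I=\sup_{\ell\in\mc L}\ell$. Consequently, $I$ is convex,
lower semicontinuous and has compact level sets.
\end{lemma}

\begin{proof}
If $\mu\notin\mc M_{0,\alpha}$, some functional of type (b) or (c) is
strictly positive at $\mu$. Multiplying $H$ by a large constant shows
that the supremum is infinite.

If $\mu=m(r)\,dr\in\mc M_{0,\alpha}$, the functionals (b) and (c) are
nonpositive at $\mu$. Since $(1-2u)m+u^2=\sigma(m)+(u-m)^2$,
\begin{equation*}
J_{G,u}(\mu) \;=\; \pi\,\Big\{-\int G'\,m\,dr \;-\; \int\sigma(m)\,G^2\,dr
\;-\; \int(u-m)^2\,G^2\,dr\Big\}\;.
\end{equation*}
The last integral can be made arbitrarily small by the choice of $u$.
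By mollification, the supremum in \eqref{energy} may be restricted to
$C^\infty_K$. Hence $\sup_{G,u}J_{G,u}(\mu)=\pi\mc Q(\mu)\ge0$, which
proves the identity. The other assertions follow, $\mc M_c$ being
compact.
\end{proof}

For the lower bound it is convenient to write the density as
$\sin^2\theta$. Let $\theta_\alpha=\arcsin\sqrt\alpha$. Denote by $\mc A$
the set of smooth functions $\theta:[0,\infty)\to\bb R$ such that
$\theta'\in C^\infty_K((0,1/2))$ and $\theta(1/2)=\theta_\alpha$. For
$\theta\in\mc A$, let $\mu_\theta=\sin^2\theta(r)\,dr\in\mc M_{0,\alpha}$.

\begin{lemma}
\label{dense}
Let $\mc O\subset\mc M_c$ be open and let $\inf_{\mc O}I<\kappa<\infty$.
There exists $\theta\in\mc A$ such that $\mu_\theta\in\mc O$ and
$\pi\int(\theta')^2\,dr<\kappa$.
\end{lemma}

\begin{proof}
Take $\mu=m(r)\,dr\in\mc O$ with $I(\mu)<\kappa$. As $I$ is convex and
vanishes at $\alpha\,dr$, we may replace $m$ by
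$(1-\varepsilon)m+\varepsilon\alpha$ with $\varepsilon>0$ small, and so
assume that $m$ is bounded away from $0$ and $1$.

Replacing $G$ by $tG$ in \eqref{energy} and optimizing over $t\in\bb R$,
\begin{equation*}
\Big(\int G'\,m\,dr\Big)^2 \;\le\; 4\,\mc Q(\mu)\int\sigma(m)\,G^2\,dr\;,
\qquad G\in C^1_K\;.
\end{equation*}
By the Riesz representation theorem in $L^2(\sigma(m)\,dr)$, $m$ has a
weak derivative on $(0,\infty)$, with $\int(m')^2/\sigma(m)\,dr\le
4\mc Q(\mu)$. We may thus take $m$ absolutely continuous, and then
$m=\alpha$ on the closed half-line $[1/2,\infty)$. The function
$\vartheta=\arcsin\sqrt m$ is absolutely continuous, equals
$\theta_\alpha$ on $[1/2,\infty)$, and satisfies
\begin{equation*}
\pi\int(\vartheta')^2\,dr \;=\; \frac\pi4\int\frac{(m')^2}{\sigma(m)}\,dr
\;<\; \kappa\;.
\end{equation*}
Choose $g_n\in C^\infty_K((0,1/2))$ converging to $\vartheta'$ in $L^2$,
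and set $\theta_n(r)=\theta_\alpha-\int_r^\infty g_n$. Then
$\theta_n\in\mc A$ and $\theta_n\to\vartheta$ uniformly, so that
$\mu_{\theta_n}\to\mu$. Take $\theta=\theta_n$ with $n$ large.
\end{proof}

\section{The upper bound}
\label{sec6}

\begin{lemma}
\label{mom}
For every $\ell\in\mc L$,
\begin{equation*}
\limsup_{T\to\infty}\frac 1{a_T}\log\bb E_\alpha
\big[\exp\{a_T\,\ell(\bar\mu^T)\}\big] \;\le\; 0\;.
\end{equation*}
\end{lemma}

\begin{proof}
Type (a) is Proposition \ref{en}. Type (c) follows from
$\bar\mu^T\le\lambda_T$ and \eqref{riem}.

Let $\ell$ be of type (b). By Jensen's inequality in the time variable
and stationarity, the expectation is at most
$\int\exp\{a_T\,\ell(\mu^T_\eta)\}\,\nu_\alpha(d\eta)$. Under
$\nu_\alpha$ the variables $\eta(x)$ are independent, and
$\int e^{t(\eta(x)-\alpha)}\,d\nu_\alpha\le e^{t^2/8}$ for all
$t\in\bb R$ by Hoeffding's lemma \cite{h}. Hence
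\begin{equation*}
\frac 1{a_T}\log\bb E_\alpha\big[\exp\{a_T\,\ell(\bar\mu^T)\}\big]
\;\le\; \alpha\Big\{\lambda_T(H)-\int H\,dr\Big\}
\;+\; \frac{a_T}{8}\sum_{|x|>1} w_T(x)^2\,H(r_T(x))^2\;.
\end{equation*}
Only sites with $|x|^2\ge T$ contribute, and for these $a_Tw_T(x)\le
(\log T)^{-2}$. The last term is therefore at most $(\log
T)^{-2}\lambda_T(H^2)$, and the right-hand side tends to $0$ by
\eqref{riem}.
\end{proof}

\smallskip\noindent{\bf Proof of the upper bound.}
Let $\mc C\subset\mc M_c$ be closed, hence compact, and fix a real
number $\kappa<\inf_{\mc C}I$. By Lemma \ref{dual}, the open sets
$\{\ell>\kappa\}$, $\ell\in\mc L$, cover $\mc C$. Extract a finite
subcover, given by $\ell_1,\dots,\ell_n$. By Chebyshev's inequality,
\begin{equation*}
\bb P_\alpha\big[\bar\mu^T\in\mc C\big] \;\le\; e^{-\kappa a_T}
\sum_{i=1}^n\bb E_\alpha\big[\exp\{a_T\,\ell_i(\bar\mu^T)\}\big]\;.
\end{equation*}
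By Lemma \ref{mom}, $\limsup_T a_T^{-1}\log\bb P_\alpha[\bar\mu^T\in\mc
C]\le-\kappa$. Let $\kappa\uparrow\inf_{\mc C}I$. \qed

\section{The lower bound}
\label{sec7}

We first construct the trial function to be used in \eqref{low}.

\begin{lemma}
\label{trial}
For each $\theta\in\mc A$ there are functions $h_T\in\mc H$ such that,
as $T\to\infty$,
\begin{itemize}
\item[(i)] $\log\Vert h_T\Vert_\infty=o(a_T)$;
\item[(ii)] $\limsup_T\,(\log T)\,D(h_T)\le\pi\int(\theta')^2\,dr$;
\item[(iii)] $\<\,|\mu^T_\eta(H)-\mu_\theta(H)|\,\>_{h_T}\to0$ for every
$H\in C_K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Theta(z)=\theta(r_T(z))$ for $|z|\ge1$ and $\Theta(z)=\theta(0)$
for $|z|<1$. This is a smooth function on $\bb R^2$. Set
\begin{equation*}
h_T(\eta) \;=\; \prod_{x\in\bb Z^2}\Big\{\eta(x)\,
\frac{\sin\Theta(x)}{\sqrt\alpha} \;+\; (1-\eta(x))\,
\frac{\cos\Theta(x)}{\sqrt{1-\alpha}}\Big\}\;.
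\end{equation*}
There is $b<1/2$ such that $\theta=\theta_\alpha$ on $[b,\infty)$, so
the factors with $|x|\ge T^b$ are equal to $1$. Thus $h_T$ is local, and
$\log\Vert h_T\Vert_\infty=O(T^{2b})$, which gives (i). Each factor has
norm $1$, so $h_T\in\mc H$.

Integrating first over $\eta(x)$ and $\eta(y)$, where $y=x+e_j$, we find
\begin{equation*}
D_{x,j}(h_T) \;=\; \frac12\,\big\{\sin\Theta(x)\cos\Theta(y)
-\cos\Theta(x)\sin\Theta(y)\big\}^2
\;\le\; \frac12\,\{\Theta(y)-\Theta(x)\}^2\;.
\end{equation*}
For $T$ large this vanishes if $|x|<2$. For $|x|\ge2$, by Taylor's
formula,
\begin{equation*}
\Theta(x+e_j)-\Theta(x) \;=\; \frac1{\log T}\,
\Big\{\theta'(r_T(x))\,\frac{x_j}{|x|^2}+O(|x|^{-2})\Big\}
\end{equation*}
uniformly in $T$. Square and sum over $x$ and $j$. As $|x|^{-3}$ is
summable,
\begin{equation*}
(\log T)\,D(h_T) \;\le\; \pi\,\lambda_T\big((\theta')^2\big)
\;+\; O(1/\log T)\;,
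\end{equation*}
and (ii) follows from \eqref{riem}.

Finally, $h_T^2\,d\nu_\alpha$ is the product measure with density
$\sin^2\Theta(x)$ at the site $x$. Under this measure $\mu^T_\eta(H)$ has
mean $\lambda_T(H\sin^2\theta)$, which converges to $\mu_\theta(H)$. Its
variance is at most $\Vert H\Vert_\infty^2\sum_{|x|>1}w_T(x)^2=O((\log
T)^{-2})$. This proves (iii).
\end{proof}

\smallskip\noindent{\bf Proof of the lower bound.}
Let $\mc O\subset\mc M_c$ be open. We may assume that $\inf_{\mc
O}I<\infty$. Fix $\kappa>\inf_{\mc O}I$, take $\theta$ from Lemma
\ref{dense}, and put $\kappa_0=\pi\int(\theta')^2\,dr<\kappa$. By the
definition of the vague topology, there are $H_1,\dots,H_n\in C_K$ such
that $\mc O$ contains $\{\mu\in\mc M_c:\Phi(\mu)<1\}$, where
\begin{equation*}
\Phi(\mu) \;=\; \sum_{i=1}^n\big|\mu(H_i)-\mu_\theta(H_i)\big|\;.
\end{equation*}
Let $V(\eta)=-\kappa\,\Phi(\mu^T_\eta)$, a local function. Since $\Phi$
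is convex, $\int_0^1V(\eta_s)\,ds\le-\kappa\,\Phi(\bar\mu^T)$. Since
$\Phi$ is nonnegative, and at least $1$ on $\mc M_c\setminus\mc O$, for
$T$ large
\begin{equation*}
e^{a_T\Lambda_T(V)} \;\le\;
\bb E_\alpha\big[e^{-\kappa a_T\Phi(\bar\mu^T)}\big] \;\le\;
\bb P_\alpha\big[\bar\mu^T\in\mc O\big] \;+\; e^{-\kappa a_T}\;.
\end{equation*}
By \eqref{low} with $h=h_T$ and Lemma \ref{trial},
$\liminf_T\Lambda_T(V)\ge-\kappa_0$. As $\kappa_0<\kappa$, the term
$e^{-\kappa a_T}$ is negligible compared with the left-hand side, and
\begin{equation*}
\liminf_{T\to\infty}\frac1{a_T}\log\bb P_\alpha\big[\bar\mu^T\in\mc O\big]
\;\ge\; -\,\kappa_0 \;>\; -\,\kappa\;.
\end{equation*}
Letting $\kappa\downarrow\inf_{\mc O}I$ gives the lower bound. Together
with Section \ref{sec6} and Lemma \ref{dual}, this proves Theorem
\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{a} D. J. Aldous: Exchangeability and related topics. \'Ecole
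d'\'Et\'e de Probabilit\'es de Saint-Flour XIII, Lecture Notes in Math.
{\bf 1117}, 1--198, Springer, 1985.

\bibitem{cll} C.-C. Chang, C. Landim, T.-Y. Lee: Occupation time large
deviations of two-dimensional symmetric simple exclusion process. Ann.
Probab. {\bf 32}, 661--691 (2004).

\bibitem{dz} A. Dembo, O. Zeitouni: \emph{Large Deviations Techniques
and Applications}, second edition. Springer, 1998.

\bibitem{ghm} J. G\"artner, F. den Hollander, G. Maillard: Intermittency
on catalysts: symmetric exclusion. arXiv:math/0605657 (2006).

\bibitem{gpv} M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan:
Nonlinear diffusion limit for a system with nearest neighbor
interactions. Comm. Math. Phys. {\bf 118}, 31--59 (1988).

\bibitem{h} W. Hoeffding: Probability inequalities for sums of bounded
random variables. J. Amer. Statist. Assoc. {\bf 58}, 13--30 (1963).

\bibitem{kl} C. Kipnis, C. Landim: \emph{Scaling Limits of Interacting
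Particle Systems}. Springer, 1999.

\bibitem{l} C. Landim: Occupation time large deviations for the
symmetric simple exclusion process. Ann. Probab. {\bf 20}, 206--231
(1992).

\bibitem{lcl} C. Landim, C.-C. Chang, T.-Y. Lee: A large deviations
principle for the polar empirical measure in the two-dimensional
symmetric simple exclusion process. arXiv:1704.00971 (2017).

\bibitem{lieb} E. H. Lieb: The classical limit of quantum spin systems.
Comm. Math. Phys. {\bf 31}, 327--340 (1973).

\bibitem{lig} T. M. Liggett: \emph{Interacting Particle Systems}.
Springer, 1985.

\bibitem{q} C. Qi: Singular vortex in the large deviation of empirical
current for symmetric simple exclusion process. arXiv:2611.09526 (2026).

\bibitem{qrv} J. Quastel, F. Rezakhanlou, S. R. S. Varadhan: Large
deviations for the symmetric simple exclusion process in dimensions
$d\ge3$. Probab. Theory Related Fields {\bf 113}, 1--84 (1999).

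\bibitem{st} I. Seo, K. Tsunoda: Large deviations for additive
functionals of one-dimensional zero-range processes. arXiv:2610.12814
(2026).

\end{thebibliography}

\end{document}
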